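\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
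\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\eli}{ess\,lim\,inf}

\begin{document}

\title[Null Spaces of Higher-Rank Radon Transforms]{Null Spaces of Higher-Rank Radon Transforms on Constant Curvature Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Radon transform from functions of $j$-geodesics to functions of $k$-geodesics in an $n$-dimensional space of constant curvature. In the Euclidean and elliptic cases, for all $0\le j<k\le n-1$ and every convex body $K$, we find all functions whose transform vanishes on the $k$-geodesics that miss $K$. They form the closed span of explicit kernels with poles in $K$. Only the sharp condition for the existence of the transform is assumed. The null space of the dual transform is determined in all three geometries. For $j+k=n-1$ and a ball, we compute the decomposition of these null spaces under $O(n)$. Sharp support and injectivity theorems follow. They settle two conjectures and an open question of B.~Rubin.
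\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be the Euclidean, the elliptic, or the real hyperbolic space of dimension $n\ge2$, and fix integers $0\le j<k\le n-1$. By a $d$-geodesic we mean a complete totally geodesic submanifold of dimension $d$. Inclusion of $j$-geodesics $\tau$ in $k$-geodesics $\zeta$ gives rise to the Radon transform and its dual,
\[
(R_Xf)(\zeta)=\int_{\tau\subset\zeta}f(\tau),\qquad (R_X^*\vp)(\tau)=\int_{\zeta\supset\tau}\vp(\zeta).
\]
Suppose that $R_Xf$ vanishes on the $k$-geodesics that miss a convex set, or that $R_X^*\vp$ vanishes on the $j$-geodesics that meet it. A support theorem says that, under additional assumptions, $f$ or $\vp$ vanishes on the corresponding geodesics. Our aim is to drop these assumptions and find all such $f$ and $\vp$.

For the hyperplane transform ($j=0$, $k=n-1$) and a ball, the answer is known in terms of spherical harmonics; see Ludwig \cite{Lu}, Perry \cite{Pe}, Quinto \cite{Q}, and Estrada and Rubin \cite{ER}. Support theorems for $j=0$ are due to Helgason \cite{H} and Kurusa \cite{Ku}. For $j>0$, Gonzalez and Kakehi \cite{GK06} proved the Euclidean support theorem for Schwartz functions when $j+k\le n-1$. Ishikawa \cite{I20,I21} obtained range, injectivity, and support results in the hyperbolic space and on more general symmetric spaces. A support theorem of another kind, for Schubert cells, was found by Faifman \cite{F}.

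The closest work is Rubin's paper \cite{R}. It connects the three geometries by transition formulas and proves support theorems for continuous functions with power bounds. These theorems require $j+k\le n-2$ for $R_X$ and $j+k\ge n$ for $R_X^*$. The case $j+k=n-1$ is the subject of Conjectures 2.17 and 5.18 and of the question in Remark 3.8 of \cite{R}. We know of no description of the nontrivial null spaces for $j>0$.

Our main result is Theorem \ref{main}. Let $K\subset\rn$ be a convex body, and let $f$ satisfy the sharp existence condition from \cite{R}. Then the transform of $f$ vanishes on the $k$-planes that miss $K$ if and only if $f$ is a limit of linear combinations of the functions
\begin{equation}\label{kernel}
f_{x,Y}(\tau)=\frac{Y(\{\tau-x\})}{\dist(x,\tau)^{k+1}},\qquad x\in K.
\end{equation}
Here $\{\tau-x\}$ is the linear span of the shifted plane, and $Y$ is a smooth function of $(j+1)$-subspaces whose mean value inside each $(k+1)$-subspace is zero. This holds for all $j$ and $k$. For the hyperplane transform, the functions \eqref{kernel} are the even Calder\'on--Zygmund kernels. The counterparts for the dual transform and for the other geometries are Theorems \ref{dual}, \ref{ell}, and \ref{hypdual}.

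For $j+k=n-1$ and a ball, Theorem \ref{crit} gives the multiplicity of every representation of $O(n)$ in the null space, in each degree of homogeneity. From these results we deduce support theorems for measurable functions and arbitrary convex sets (Theorems \ref{supp}, \ref{suppdual}, \ref{ellsupp}, \ref{hypsupp}) and settle the three problems quoted above. We also find that the endpoint $j+k=n-1$ has to be removed from two injectivity statements of \cite{R}; see Remark \ref{corr}.

We use the transition formulas of \cite{R04,R} throughout. The proof of Theorem \ref{dual} adapts the flag manifold construction from the moment theorem of Gonzalez and Kakehi \cite{GK06}. The new ingredients are the identity \eqref{div}, the reduction to rank one in Lemma \ref{red}, and the count of multiplicities.

\subsection*{Some Notation}
We write $G_{n,d}$ for the manifold of $d$-subspaces of $\rn$ and $\Gr(n,d)$ for the manifold of affine $d$-planes. A plane is written as $\tau=(\xi,u)=\xi+u$ with $\xi\in G_{n,d}$, $u\in\xi^\perp$. We put $|\tau|=|u|$ and $d\tau=d\xi\,du$. Compact homogeneous spaces carry their invariant probability measures. The set of $d$-planes meeting $U$ is $\Gr_U(n,d)$. The orthogonal projection onto $E$ is $\pr_E$, the area of $S^d$ is $\sigma_d$, and $B(\rho)=\{x\in\rn:|x|<\rho\}$ for $0<\rho\le\infty$.

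For a function $g$ on $\Gr(n,d)$, let $\fm_g(t)$ be the mean value of $|g|$ over the planes with $|\tau|=t$, and let
\[
(\partial_ig)(\tau)=\frac{d}{dt}\,g(\tau+te_i)\Big|_{t=0}.
\]
If $\lambda$ is a partition with at most $n/2$ nonzero parts, then $|\lambda|=\sum\lambda_i$, and $\cV_\lambda$ is the irreducible $O(n)$-module of traceless tensors of symmetry type $\lambda$.

\section{The Euclidean Case}

\subsection{Definitions and Known Facts}
As in \cite{R}, the Euclidean transforms are
\begin{align*}
(R_Af)(\eta,v)&=\int_{\xi\subset\eta}d\xi\int_{\xi^\perp\cap\eta}f(\xi,v+y)\,dy,\\
(R_A^*\vp)(\xi+x)&=\int_{\eta\supset\xi}\vp(\eta+x)\,d\eta,
\end{align*}
where $\xi\in G_{n,j}$ and $\eta\in G_{n,k}$. They commute with rigid motions. By \cite[Lemma 2.1]{R04},
\begin{equation}\label{duality}
\int (R_Af)\,\vp\,d\zeta=\int f\,(R_A^*\vp)\,d\tau
\end{equation}
whenever one side is finite for $|f|$ and $|\vp|$.

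\begin{definition}
For a nonempty open convex set $U\subset\rn$, put $\cL^*(U)=L^1_{\rm loc}(\Gr_U(n,k))$ and
\[
\cN^*(U)=\{\vp\in\cL^*(U):\ R_A^*\vp=0\text{ a.e. on }\Gr_U(n,j)\}.
\]
For a nonempty compact convex set $K\subset\rn$, let $\cL(K)$ be the Fr\'echet space of functions on the $j$-planes missing $K$ for which the seminorms
\begin{equation}\label{exist}
\int_{\dist(\tau,K)>a}\frac{|f(\tau)|\,d\tau}{(1+|\tau|)^{n-k}},\qquad a>0,
\end{equation}
are finite. Let $\cN(K)$ consist of all $f\in\cL(K)$ such that $R_Af=0$ on almost all $k$-planes missing $K$.
\end{definition}

The weight in \eqref{exist} is the sharp one for the existence of $R_Af$; see \cite[Lemma 2.8]{R}. The operator $R_A$ maps $C_c(\Gr_U(n,j))$ into $C_c(\Gr_U(n,k))$. Hence, by \eqref{duality}, $R_A^*$ is continuous from $\cL^*(U)$ to $L^1_{\rm loc}(\Gr_U(n,j))$, and $\cN^*(U)$ is closed.

For $0\le a,b\le n$, let $\cF_{a,b}:L^1(G_{n,a})\to L^1(G_{n,b})$ be the Funk--Radon transform. It averages a function over the $a$-subspaces contained in, or containing, a given $b$-subspace. Put $\rk(a)=\min(a,n-a)$.

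\begin{proposition}\label{compact}
{\rm (i)} {\rm (\cite{St}; see also \cite[Section 2]{F})} The $O(n)$-module $L^2(G_{n,a})$ is the multiplicity-free sum of the modules $\cV_\nu$, where $\nu$ has even parts, at most $\rk(a)$ of them nonzero.

{\rm (ii)} {\rm (\cite{GGR,Gr,Ka}; see \cite[Section 3]{GK06})} If $\rk(a)\le\rk(b)$, then $\cF_{a,b}:C^\infty(G_{n,a})\to C^\infty(G_{n,b})$ has a continuous $O(n)$-equivariant left inverse.
\end{proposition}

The operators $\cF_{a,b}$ and $\cF_{b,a}$ are adjoint, and one of them is injective. Hence $\cF_{a,b}$ is nonzero exactly on those $\cV_\nu$ which occur on both Grassmannians. This gives the following standard consequence.

\begin{corollary}\label{ker}
A function $h\in L^1(G_{n,a})$ satisfies $\cF_{a,b}h=0$ if and only if it is orthogonal to all $\cV_\nu$ for which $\nu$ has at most $\rk(b)$ nonzero parts. In particular, the kernel depends on $b$ only through $\rk(b)$, and it is zero if $\rk(a)\le\rk(b)$.
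\end{corollary}

The problems for $R_A$ and $R_A^*$ are related by Rubin's Kelvin-type map. Put $j'=n-k-1$ and $k'=n-j-1$. For a plane $\tau=(\xi,u)$ with $u\ne0$ and linear span $\{\tau\}$, let
\[
\varkappa\tau=\{y\in\rn:\ x\cdot y=1\text{ for all }x\in\tau\}=(\{\tau\}^\perp,\,u/|u|^2).
\]
This differs from the map in \cite{R04,R} by the reflection $y\mapsto-y$, which does not affect the formulas below.

\begin{proposition}\label{kelvin}
{\rm (\cite[Theorem 5.5]{R04}, \cite[Section 2.3]{R})} For a function $\vp$ on $\Gr(n,k')$, put $(V\vp)(\tau)=|\tau|^{-k-1}\vp(\varkappa\tau)$, $\tau\in\Gr(n,j)$. Then
\begin{equation}\label{K1}
(R_AV\vp)(\zeta)=\frac{\sigma_k}{\sigma_j}\,|\zeta|^{-j-1}(R_A^*\vp)(\varkappa\zeta)
\end{equation}
if either side converges absolutely. Here $R_A^*$ corresponds to the pair $(j',k')$. Moreover, with a constant $c>0$,
\begin{equation}\label{K2}
\int_{\Gr(n,j)}\frac{|(V\vp)(\tau)|\,d\tau}{(1+|\tau|^2)^{(n-k)/2}}=c\int_{\Gr(n,k')}\frac{|\vp(\zeta)|\,d\zeta}{(1+|\zeta|^2)^{(n-k)/2}}.
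\end{equation}
\end{proposition}

\begin{lemma}\label{polar}
Let $K$ be compact and convex, $0\in K$, and let $U=\{y: x\cdot y<1\text{ for all }x\in K\}$. Form $\cL^*(U)$ and $\cN^*(U)$ for the pair $(j',k')$. Then $V$ is a topological isomorphism of $\cL^*(U)$ onto $\cL(K)$, and $V\cN^*(U)=\cN(K)$.
\end{lemma}

\begin{proof}
By strict separation, a plane $\tau$ misses $K$ if and only if it lies in a hyperplane $\{x:x\cdot y=1\}$ with $y\in U$. This means that $\varkappa\tau$ meets $U$. Define $\delta:\Gr(n,k')\to[0,\infty]$ by $\delta(\varkappa\tau)=\dist(\tau,K)$, with $\delta=\infty$ on the planes through $0$. This function is continuous, it is positive exactly on $\Gr_U(n,k')$, and $\delta(\zeta)\le1/|\zeta|$. Thus the sets $\{\delta\ge a\}$, $a>0$, form a compact exhaustion of $\Gr_U(n,k')$. The first assertion now follows from \eqref{K2}, and the second from \eqref{K1}.
\end{proof}

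In particular, $\cN(K)$ is closed, and for $f\in\cL(K)$ the transform $R_Af$ exists on almost all $k$-planes missing $K$.

We also need Helgason's Paley--Wiener and support theorems, in the following combined form.

\begin{proposition}\label{PW}
{\rm \cite[Chapter I, Section 2]{H}} Let $C\subset\R^m$, $m\ge2$, be compact and convex. Suppose that $g\in C^\infty(S^{m-1}\times\R)$ is even and that $g(\theta,p)=0$ whenever the hyperplane $x\cdot\theta=p$ misses $C$. Suppose also that, for each $s\ge0$, $\int g(\theta,p)p^s\,dp$ is a homogeneous polynomial of degree $s$ in $\theta$. Then $g$ is the hyperplane Radon transform of a smooth function supported in $C$.
\end{proposition}

\subsection{The Null Space of the Dual Transform}
Put $\vp_x(\eta)=\vp(\eta+x)$. Then
\begin{equation}\label{local}
(R_A^*\vp)(\xi+x)=(\cF_{k,j}\vp_x)(\xi);
\end{equation}
cf.\ \cite{GK04} and the proof of \cite[Theorem 2.13]{R}. By Fubini's theorem, a function $\vp\in\cL^*(U)$ has $\vp_x\in L^1(G_{n,k})$ for almost all $x\in U$. It belongs to $\cN^*(U)$ if and only if $\cF_{k,j}\vp_x=0$ for almost all $x\in U$.

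Let $\cP_s^d$ be the space of smooth functions on $\Gr(n,d)$ which are homogeneous polynomials of degree $s$ on each fiber $\xi^\perp$. Every $\vp\in\cP_s^k$ has an expansion $\vp(\eta+x)=\sum_{|\alpha|=s}Y_\alpha(\eta)x^\alpha$ with smooth $Y_\alpha$. By \eqref{local}, $R_A^*$ maps $\cP_s^k$ into $\cP_s^j$, with the kernel
\[
\cN_s^*=\{\vp\in\cP_s^k:\ \cF_{k,j}Y_\alpha=0\text{ for all }\alpha\}.
\]

For polynomials $p=\sum p_\alpha x^\alpha$ and $q=\sum q_\alpha x^\alpha$, homogeneous of degree $s$, let $(p,q)=\sum\alpha!\,p_\alpha\overline{q_\alpha}$. This inner product is $O(n)$-invariant, and
\begin{equation}\label{repr}
((v\cdot x)^s,q)=s!\,\overline{q(v)},\qquad v\in\rn.
\end{equation}
The map $p\mapsto p\circ\pr_{\eta^\perp}$ is the orthogonal projection onto the polynomials which are constant along $\eta$. We equip $\cP_s^d$ with the inner product $\langle\vp,\psi\rangle=\int(\vp(\xi+\cdot),\psi(\xi+\cdot))\,d\xi$. The adjoint of $R_A^*:\cP_s^k\to\cP_s^j$ is then
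\begin{equation}\label{S}
(\cS h)(\eta,v)=\int_{\xi\subset\eta}h(\xi,v)\,d\xi,\qquad v\in\eta^\perp.
\end{equation}
The elements of $\cP_s^d$ are sections of a homogeneous vector bundle over $G_{n,d}$. Hence the isotypic subspace $(\cP_s^d)_\pi$ is finite-dimensional for each irreducible representation $\pi$ of $O(n)$, and we have the orthogonal decomposition
\begin{equation}\label{split}
(\cP_s^k)_\pi=(\cN_s^*)_\pi\oplus\cS(\cP_s^j)_\pi.
\end{equation}

Following \cite[Section 3]{GK06}, consider the flag manifolds
\[
\Fl_d=\{(\xi,\theta):\ \xi\in G_{n,d},\ \theta\in S^{n-1}\cap\xi^\perp\}.
\]
Restriction identifies $\cP_s^d$ with a closed subspace of $C^\infty(\Fl_d)$. Formula \eqref{S} defines a continuous operator $\cS:C^\infty(\Fl_j)\to C^\infty(\Fl_k)$. For fixed $\theta$, it is the transform $\cF_{j,k}$ in the $(n-1)$-dimensional space $\theta^\perp$. If $j+k\le n-1$, then Proposition \ref{compact}(ii) applies in $\theta^\perp$. Lift functions on $\Fl_k$ to $O(n)\times G_{n-1,k}$ and apply the left inverse in the second variable. This gives a continuous operator
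\begin{equation}\label{T}
\cT:C^\infty(\Fl_k)\to C^\infty(\Fl_j),\qquad\cT\cS=I\qquad(j+k\le n-1).
\end{equation}
It acts for each $\theta$ separately, by an operator that depends only on $\theta^\perp$.

\begin{theorem}\label{dual}
Let $0\le j<k\le n-1$, and let $U\subset\rn$ be open and convex; $U=\rn$ is allowed. Then $\cN^*(U)$ is the closure of $\bigoplus_{s\ge0}\cN_s^*$ in $\cL^*(U)$. If $j+k\ge n$, then $\cN^*(U)=\{0\}$.
\end{theorem}

\begin{proof}
If $j+k\ge n$, then $\rk(k)\le\rk(j)$. Both spaces are then zero by \eqref{local} and Corollary \ref{ker}.

Let $j+k\le n-1$. A continuous linear functional on $\cL^*(U)$ is given by a bounded function $\psi$ with compact support in $\Gr_U(n,k)$. All planes in this support meet some compact convex set $C\subset U$. Suppose that $\psi$ annihilates every $\cN_s^*$. By the Hahn--Banach theorem, it suffices to show that $\psi$ annihilates $\cN^*(U)$.

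The space $\bigoplus_s\cN_s^*$ is invariant under motions. We may therefore convolve $\psi$ with a smooth approximate identity on the motion group, enlarge $C$ slightly, and assume that $\psi$ is smooth. We will find a continuous $f$, supported in $\Gr_C(n,j)$, with $R_Af=\psi$. By \eqref{duality}, this completes the proof.

Consider the moments
\[
\psi_s(\eta,y)=\int_{\eta^\perp}\psi(\eta,v)\,(v\cdot y)^s\,dv,\qquad\psi_s\in\cP_s^k.
\]
The space $\cN_s^*$ is stable under conjugation, so \eqref{repr} gives $\langle\psi_s,\vp\rangle=s!\int\psi\overline\vp\,d\zeta=0$ for $\vp\in\cN_s^*$. By \eqref{split}, the isotypic expansion of $\psi_s$ has the form $\sum_\pi\cS h_\pi$ with $h_\pi\in\cP_s^j$. It converges in $C^\infty(\Fl_k)$. Applying $\cT$, we see that $\sum h_\pi$ converges to $\cT\psi_s$ in $C^\infty(\Fl_j)$. Hence
\begin{equation}\label{mom}
\cT\psi_s\in\cP_s^j,\qquad\cS\cT\psi_s=\psi_s.
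\end{equation}

Let a hat denote the hyperplane transform in the fibers,
\[
\hat\psi(\eta,\theta,p)=\int_{v\in\eta^\perp,\ v\cdot\theta=p}\psi(\eta,v)\,dv,\qquad(\eta,\theta)\in\Fl_k,\quad p\in\R.
\]
For $k=n-1$ this means $\psi(\eta,p\theta)$. Put $g(\cdot,\cdot,p)=\cT\hat\psi(\cdot,\cdot,p)$. The function $g(\xi,\theta,p)$ is smooth and even in $(\theta,p)$. It vanishes if the hyperplane $x\cdot\theta=p$ misses $C$, and $\int g\,p^s\,dp=\cT\psi_s$. By \eqref{mom} and Proposition \ref{PW}, we have $g=\hat f$, where each $f(\xi,\cdot)$ is smooth and supported in $\pr_{\xi^\perp}C$. The Fourier inversion formula
\[
f(\xi,u)=c\int_{S^{n-1}\cap\xi^\perp}d\theta\int_0^\infty t^{n-j-1}dt\int_\R g(\xi,\theta,p)\,e^{it(u\cdot\theta-p)}\,dp
\]
shows that $f$ is jointly continuous.

By Fubini's theorem, $\widehat{R_Af}=\cS\hat f=\cS g$. The difference $\cS g-\hat\psi$ has compact support in $p$, and all its moments vanish by \eqref{mom}. Thus $\widehat{R_Af}=\hat\psi$, and so $R_Af=\psi$.
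\end{proof}

\subsection{The Null Space of the Exterior Transform}
Let
\[
\cY=\{Y\in C^\infty(G_{n,j+1}):\ \cF_{j+1,k+1}Y=0\}.
\]
By Corollary \ref{ker}, $\cY$ consists of the smooth functions whose expansion involves only those $\cV_\nu$ for which $\nu$ has at least $n-k$ nonzero parts. Thus $\cY\ne\{0\}$ exactly when $j+k\ge n-1$. The functions $f_{x,Y}$ were defined in \eqref{kernel}. Our main result is the following.

\begin{theorem}\label{main}
Let $0\le j<k\le n-1$, and let $K\subset\rn$ be compact and convex.

{\rm (i)} For any $x_0\in K$, the space $\cN(K)$ is the closed linear span in $\cL(K)$ of the derivatives $\partial^\alpha f_{x_0,Y}$, where $Y\in\cY$ and $\alpha$ is an arbitrary multi-index.

{\rm (ii)} If $K$ has interior points, then $\cN(K)$ is the closed linear span of the functions $f_{x,Y}$ with $x\in K$ and $Y\in\cY$.
\end{theorem}

\begin{proof}
We may assume that $x_0=0$. In this proof the spaces $\cN_s^*$ refer to the pair $(j',k')$. Orthogonal complementation carries $\cF_{k',j'}$ to $\cF_{j+1,k+1}$, and therefore
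\begin{equation}\label{zero}
V\cN_0^*=\{f_{0,Y}:\ Y\in\cY\}.
\end{equation}
By \eqref{K1} and translation, $R_Af_{x,Y}$ vanishes on all $k$-planes not containing $x$. By homogeneity,
\begin{equation}\label{bound}
|\partial^\alpha f_{x,Y}(\tau)|\le c_{\alpha,Y}\dist(x,\tau)^{-k-1-|\alpha|}.
\end{equation}
We may thus differentiate under the integral sign, and $\partial^\alpha f_{x,Y}\in\cN(K)$ for all $x\in K$, $Y\in\cY$.

By Lemma \ref{polar} and Theorem \ref{dual}, the spaces $V\cN_s^*$ span a dense subspace of $\cN(K)$. If $j+k\le n-2$, then $j'+k'\ge n$ and all these spaces are zero. Let $j+k\ge n-1$. We claim that
\begin{equation}\label{div}
\sum_{i=1}^n\partial_iV\partial_i\vp=-s\,(s+j+k+1-n)\,V\vp,\qquad\vp\in\cP_s^{k'}.
\end{equation}

To see this, fix $\xi\in G_{n,j}$ and regard $f=V\vp$ as a function of $u\in\xi^\perp\setminus\{0\}$. Let $\nabla\vp$ be the gradient along the fibers, so that $\partial_i\vp=e_i\cdot\nabla\vp$. For $\tau=(\xi,u)$ we have $(V\partial_i\vp)(\tau)=e_i\cdot b(u)$, where
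\[
b(u)=|u|^{-k-1}(\nabla\vp)(\{\tau\}^\perp,u/|u|^2).
\]
On the fiber $\xi^\perp$, the operator $\partial_i$ is differentiation along $\pr_{\xi^\perp}e_i$. Hence the left-hand side of \eqref{div} is the divergence of the field $\pr_{\xi^\perp}b$ on $\xi^\perp$. The vector $b(u)$ lies in the complexification of $\{\tau\}=\xi\oplus\R u$. By Euler's identity for $\vp$,
\[
\pr_{\xi^\perp}b(u)=\Big(b(u)\cdot\frac{u}{|u|^2}\Big)\,u=s\,f(u)\,u.
\]
The function $f$ is homogeneous of degree $-k-1-s$, and $\dim\xi^\perp=n-j$. So the divergence equals $s(n-j-k-1-s)f$, which proves \eqref{div}.

If $s\ge1$, the constant in \eqref{div} is nonzero, and $\partial_i$ maps $\cN_s^*$ into $\cN_{s-1}^*$. By induction and \eqref{zero}, every element of $V\cN_s^*$ is a finite sum of functions $\partial^\alpha f_{0,Y}$ with $|\alpha|=s$ and $Y\in\cY$. This proves (i).

For (ii), choose $x_0$ in the interior of $K$. We have $f_{x,Y}(\tau)=f_{0,Y}(\tau-x)$. By \eqref{bound} and dominated convergence, $\partial^\alpha f_{x_0,Y}$ is the limit in $\cL(K)$ of difference quotients formed from the functions $f_{x,Y}$ with $x$ near $x_0$. Thus (ii) follows from (i).
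\end{proof}

\subsection{The Case $j+k=n-1$}
In this subsection $j+k=n-1$, so that $(j',k')=(j,k)$. We put $\ell=j+1=n-k$ and note that $2\ell\le n$. The next lemma says that $R_A^*\vp$ vanishes if and only if the classical dual hyperplane transform of $\vp$ vanishes in every $(k+1)$-plane.

\begin{lemma}\label{red}
A function $\vp\in C^\infty(\Gr_U(n,k))$ belongs to $\cN^*(U)$ if and only if
\begin{equation}\label{rank1}
\int_{S^{n-1}\cap Z}\vp\big((Z\cap\theta^\perp)+x\big)\,d\theta=0\quad\text{for all }Z\in G_{n,k+1},\ x\in U.
\end{equation}
\end{lemma}

\begin{proof}
The integral equals $(\cF_{k,k+1}\vp_x)(Z)$. Since $\rk(k+1)=j=\rk(j)$, the operators $\cF_{k,k+1}$ and $\cF_{k,j}$ have the same kernel by Corollary \ref{ker}. It remains to use \eqref{local}.
\end{proof}

\begin{example}\label{ex}
Let $\Omega$ be the $n\times\ell$ matrix with the columns $e_a+ie_{\ell+a}$, $1\le a\le\ell$, so that $\Omega^T\Omega=0$. For $\eta\in G_{n,k}$ put $\Delta(\eta)=\det(\Omega^Tw)^2$, where the columns of $w$ form an orthonormal basis of $\eta^\perp$. This is a well-defined nonzero smooth function. For $m\ge1$ and any polynomial $q$ of degree less than $m$, the function
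\begin{equation}\label{phi}
\vp(\eta,v)=\Delta(\eta)^m\,q(|v|^2)
\end{equation}
satisfies $R_A^*\vp\equiv0$.

Indeed, let $\eta=Z\cap\theta^\perp$ and $w=(w',\theta)$, where $w'$ is an orthonormal frame of $Z^\perp$. Expansion along the last column gives $\det(\Omega^Tw)=z\cdot\theta$, where $z$ is a linear combination of the columns of $\Omega$. Thus $z\cdot z=0$. The determinant vanishes when $\theta$ is replaced by a column of $w'$, so $z$ lies in the complexification of $Z$. Hence $\Delta^m=(z\cdot\theta)^{2m}$ is a spherical harmonic of degree $2m$ on $S^{n-1}\cap Z$. On the other hand, $|\eta+x|^2=|\pr_{Z^\perp}x|^2+(x\cdot\theta)^2$. So the second factor in \eqref{phi} is a polynomial in $\theta$ of degree less than $2m$, and \eqref{rank1} holds.
\end{example}

The functions $\Delta$ and $V\Delta$, together with \eqref{K1}, prove Conjecture 2.17 of \cite{R}:

\begin{corollary}
If $j+k=n-1$, then neither $R_A$ nor $R_A^*$ is injective on smooth functions of the planes not passing through the origin.
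\end{corollary}

For balls, the null spaces have the following structure.

\begin{theorem}\label{crit}
Let $j+k=n-1$ and $\ell=j+1$.

{\rm (i)} Every $O(n)$-finite element of $\cN^*(B(\rho))$, $0<\rho\le\infty$, belongs to the algebraic sum $\bigoplus_s\cN_s^*$.

{\rm (ii)} The irreducible constituents of $\cN_s^*$ are among the modules $\cV_\lambda$, $\lambda=(\lambda_1,\dots,\lambda_\ell)$. The multiplicity of $\cV_\lambda$ is the number of $\ell$-tuples $\nu$ of even integers such that
\begin{equation}\label{mult}
\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\dots\ge\lambda_\ell\ge\nu_\ell\ge2,\qquad|\lambda|-|\nu|=s.
\end{equation}

{\rm (iii)} Let $K=\{x:|x|\le r\}$, $r\ge0$. Every $O(n)$-finite element of $\cN(K)$ is a finite sum of functions $\partial^\alpha f_{0,Y}$, $Y\in\cY$. The multiplicity of $\cV_\lambda$ among the elements homogeneous of degree $-k-1-s$ is the number in {\rm (ii)}.
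\end{theorem}

For $j=0$, the condition \eqref{mult} says that $s\le\lambda_1-2$ and $\lambda_1-s$ is even. This is the known description for the hyperplane transform; cf.\ \cite{ER,Q}.

\begin{proof}
(i) Fix an irreducible representation $\pi$ of $O(n)$. Choose $L$ so that its restriction to $O(k+1)$ contains no spherical harmonics on $S^k$ of degree greater than $L$.

Suppose first that $\vp\in\cN^*(B(\rho))$ is smooth and of type $\pi$. Fix $Z\in G_{n,k+1}$ and $y\in Z^\perp\cap B(\rho)$, and put
\[
g(\theta,p)=\vp(Z\cap\theta^\perp,\,y+p\theta),\qquad\theta\in S^{n-1}\cap Z,\quad p^2<\rho^2-|y|^2.
\]
The map $\vp\mapsto g(\cdot,p)$ commutes with the orthogonal group of $Z$. Hence $g=\sum_i g_i(p)H_i(\theta)$, where the $H_i$ form an orthonormal basis of spherical harmonics of degrees at most $L$.

Apply \eqref{rank1} with $x=y+t\omega$, $\omega\in S^{n-1}\cap Z$. This gives $\int g(\theta,t\,\omega\cdot\theta)\,d\theta=0$. We can now argue as in the rank-one case. Let $m$ be the degree of $H_i$. The Funk--Hecke formula, the Rodrigues formula, and $m$ integrations by parts yield
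\[
\int_{-1}^1g_i^{(m)}(tz)\,(1-z^2)^{m+k/2-1}\,dz=0,\qquad0<t^2<\rho^2-|y|^2.
\]
Since $g(-\theta,-p)=g(\theta,p)$, the function $g_i^{(m)}$ is even. The last equality is therefore a homogeneous Abel equation, and $g_i^{(m)}=0$. Thus $\partial_p^Lg=0$.

Every pair consisting of a plane $(\eta,v)$ and a unit vector $\theta\in\eta^\perp$ arises in this way, with $Z=\eta\oplus\R\theta$. So $(\theta\cdot\nabla)^L\vp=0$ for all $\theta\in\eta^\perp$, and $\vp(\eta,\cdot)$ is a polynomial of degree less than $L$. Consequently, $\vp$ lies in the finite-dimensional space $E_\pi=\bigoplus_{s<L}(\cN_s^*)_\pi$.

Now let $\vp\in\cN^*(B(\rho))$ be any function of type $\pi$, and let $\rho'<\rho$. Convolution on the motion group approximates $\vp$ in $\cL^*(B(\rho'))$ by smooth elements of $\cN^*(B(\rho'))$. Their components of type $\pi$ lie in $E_\pi$ and also converge to $\vp$. Hence $\vp$ agrees with an element of $E_\pi$ for $|\zeta|<\rho'$. This element is polynomial on the fibers, so it does not depend on $\rho'$.

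(ii) By \eqref{T}, $\cS$ is injective. Hence, by \eqref{split}, the multiplicity in $\cN_s^*$ is the multiplicity in $\cP_s^{n-\ell}$ minus the multiplicity in $\cP_s^{\ell-1}$. These two numbers are computed in Lemma \ref{count} of the Appendix. Their difference is the number of solutions of \eqref{mult}.

(iii) Apply Lemma \ref{polar} with $U=B(1/r)$. The map $V$ commutes with $O(n)$ and takes degree $s$ to degree $-k-1-s$. In the proof of Theorem \ref{main} we saw that $V\cN_s^*$ consists of finite sums of derivatives $\partial^\alpha f_{0,Y}$.
\end{proof}

\subsection{Injectivity and Support Theorems}
We return to arbitrary $0\le j<k\le n-1$.

\begin{theorem}\label{supp}
Let $K\subset\rn$ be compact and convex.

{\rm (i)} If $j+k\le n-2$, then $\cN(K)=\{0\}$.

{\rm (ii)} If $j+k=n-1$, then a function $f\in\cN(K)$ is zero if and only if
\begin{equation}\label{flat}
\eli_{t\to\infty}\,t^N\fm_f(t)=0\quad\text{for every }N>0.
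\end{equation}
For each fixed $N$, the space $\cN(K)$ contains a nonzero smooth function which is $O(|\tau|^{-N})$ at infinity.

{\rm (iii)} If $j+k\ge n$, then every nonempty open subset of $\Gr(n,j)$ supports a nonzero function $f\in C_c^\infty$ with $R_Af\equiv0$.
\end{theorem}

Part (i) removes the continuity and the pointwise bound from \cite[Theorem 2.19]{R}. Part (ii) replaces the Schwartz class in \cite{GK06} by \eqref{flat}.

\begin{proof}
Part (i) follows from Theorem \ref{main}, because $\cY=\{0\}$.

(ii) Assume \eqref{flat}, and let $K\subset\{x:|x|\le r\}$. Let $f_\pi$ be an isotypic component of $f$ on the set $|\tau|>r$. It is an average of rotations of $f$ against a bounded function, so $\fm_{f_\pi}\le c\,\fm_f$ almost everywhere. By Theorem \ref{crit}(iii), $f_\pi$ is a finite sum of homogeneous functions. If $f_\pi\neq0$, then $t^{k+1+s}\fm_{f_\pi}(t)$ has a positive limit at infinity for some $s$, contrary to \eqref{flat}. Hence all $f_\pi$ vanish, and $f=0$ for almost all $|\tau|>r$.

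Now \eqref{flat} holds for every choice of the origin. So $f$ vanishes almost everywhere on the planes that miss a given closed ball containing $K$. A plane missing $K$ is strictly separated from $K$ by a hyperplane, and therefore misses some such ball. Countably many balls suffice, and $f=0$.

For the last assertion, place the origin in $K$ and take $V\vp$, where $\vp$ is the function \eqref{phi} with $q(t)=t^{m-1}$. It is homogeneous of degree $1-k-2m$.

(iii) The rank of $G_{n+1,j+1}$ exceeds that of $G_{n+1,k+1}$. Apply Lemma \ref{small} of the Appendix in $\R^{n+1}$ and use Proposition \ref{trans0} below.
\end{proof}

\begin{remark}
In (ii), the decay cannot be waived on any open set of directions $\{\tau\}\in G_{n,j+1}$. Indeed, by Lemma \ref{small}, every such set supports a nonzero $Y\in\cY$, and $f_{0,Y}$ vanishes identically in all other directions.
\end{remark}

\begin{theorem}\label{suppdual}
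Let $U\subset\rn$ be open and convex.

{\rm (i)} If $j+k\ge n$, then $\cN^*(U)=\{0\}$.

{\rm (ii)} If $j+k=n-1$, then $\vp\in\cN^*(U)$ is zero in each of the following cases:
\begin{itemize}
\item[(a)] $0\in U$ and $\eli_{t\to0}t^{-N}\fm_\vp(t)=0$ for every $N>0$;
\item[(b)] $U=B(1)$ and $\eli_{t\to1}(1-t)^{-N}\fm_\vp(t)=0$ for every $N>0$;
\item[(c)] $U=\rn$ and $\eli_{t\to\infty}\fm_\vp(t)=0$.
\end{itemize}
No single $N$ suffices in {\rm (a)} or {\rm (b)}, and boundedness of $\vp$ does not suffice in {\rm (c)}.

{\rm (iii)} If $j+k\le n-2$, then every nonempty open subset of $\Gr(n,k)$ supports a nonzero function $\vp\in C_c^\infty$ with $R_A^*\vp\equiv0$.
\end{theorem}

\begin{proof}
Part (i) is contained in Theorem \ref{dual}. Case (a) follows from Theorem \ref{supp}(ii) and Lemma \ref{polar}, with $K$ the polar set of $U$.

In cases (b) and (c), let $\vp_\pi$ be an isotypic component of $\vp$. By Theorem \ref{crit}(i), $\vp_\pi(\eta,t\theta)$ is a polynomial in $t$ with values in $L^1(\Fl_k)$. Its norm is at most $c\,\fm_\vp(t)$ for almost all $t$. The norm of a nonzero polynomial vanishes only to finite order at $t=1$ and stays away from zero as $t\to\infty$. Hence $\vp_\pi=0$. The sharpness follows from \eqref{phi} with $q(t)=t^{m-1}$, $q(t)=(1-t)^{m-1}$, and $q=1$, respectively.

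In (iii), the rank of $G_{n+1,k+1}$ exceeds that of $G_{n+1,j+1}$. We again use Lemma \ref{small} and Proposition \ref{trans0}.
\end{proof}

\section{Transition to the Elliptic Case}

The $d$-geodesics of the elliptic space $G_{n+1,1}$ are the elements $\tau_0$ of $G_{n+1,d+1}$. The transforms $R_0$ and $R_0^*$ are the operators $\cF_{j+1,k+1}$ and $\cF_{k+1,j+1}$ in $\R^{n+1}$. Let $|\tau_0|$ be the angle between $\tau_0$ and $e_{n+1}$. The map $\mu(\tau)=\{\tau+e_{n+1}\}$ is a diffeomorphism of $\Gr(n,d)$ onto the set $|\tau_0|<\pi/2$, which has full measure. We have $|\tau|=\tan|\mu(\tau)|$.

\begin{proposition}\label{trans0}
{\rm (\cite{R04}, \cite[Lemma 3.1, Proposition 3.2]{R})} Identify $\tau$ with $\tau_0=\mu(\tau)$, and put $\gamma(\tau)=(1+|\tau|^2)^{1/2}$ for planes of any dimension. Then $d\tau_0=c\,\gamma^{-n-1}d\tau$ and
\[
R_Af=\frac{\sigma_k}{\sigma_j}\,\gamma^{-j-1}R_0(\gamma^{k+1}f),\qquad R_A^*\vp=\gamma^{k-n}R_0^*(\gamma^{n-j}\vp),
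\]
provided that the integrals converge absolutely.
\end{proposition}

We call a compact set $K_0$ in the elliptic space convex if, after a rotation, $K_0=\mu(K)$ for a compact convex $K\subset\rn$. We assume that this rotation has been made. Let $\cL_0(K_0)$ be the space $L^1_{\rm loc}$ on the open set of $j$-geodesics missing $K_0$. Let $\cN_0(K_0)$ consist of those $F\in\cL_0(K_0)$ for which $R_0F=0$ on almost all $k$-geodesics missing $K_0$.

\begin{theorem}\label{ell}
Let $0\le j<k\le n-1$, and let $K_0$ be a compact convex set with interior points. Then $\cN_0(K_0)$ is the closed linear span of the functions
\[
\tau_0\mapsto\frac{Y(\pr_{x^\perp}\tau_0)}{(\sin\dist(x,\tau_0))^{k+1}},\qquad x\in K_0.
\]
Here $Y$ is any smooth function of $(j+1)$-subspaces of $x^\perp$ with zero mean value inside each $(k+1)$-subspace of $x^\perp$.
\end{theorem}

\begin{proof}
The function $\dist(\tau,K)$, extended by $\infty$ to the set $|\tau_0|=\pi/2$, is continuous on $G_{n+1,j+1}$. So the sets where it is at least $a$, $a>0$, form a compact exhaustion of the $j$-geodesics missing $K_0$. By Proposition \ref{trans0}, multiplication by $\gamma^{k+1}$ is a topological isomorphism of $\cL(K)$ onto $\cL_0(K_0)$, and
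\begin{equation}\label{N0}
\cN_0(K_0)=\gamma^{k+1}\cN(K).
\end{equation}
This step does not use interior points. By Theorem \ref{main}(ii), it remains to identify the functions $\gamma^{k+1}f_{y,Y}$, $y\in K$.

For a linear map $p$, let $J_p(E)$ be the factor by which $p$ multiplies volumes in the subspace $E$. Define $p:\R^{n+1}\to\rn$ by $p(z+te_{n+1})=z-ty$. For $\tau=(\xi,u)$, an orthonormal basis of $\xi$ and the vector $(u+e_{n+1})/\gamma(\tau)$ form an orthonormal basis of $\tau_0$. Hence $p\tau_0=\{\tau-y\}$ and $J_p(\tau_0)=\dist(y,\tau)/\gamma(\tau)$.

The kernel of $p$ is the line $x=\mu(y)$. Thus $p=g\circ\pr_{x^\perp}$ with a linear isomorphism $g:x^\perp\to\rn$. The volume factor of $\pr_{x^\perp}$ on $\tau_0$ is $\sin\dist(x,\tau_0)$. Therefore
\[
(\gamma^{k+1}f_{y,Y})(\tau)=\frac{Y(p\tau_0)}{J_p(\tau_0)^{k+1}}=\frac{Y'(\pr_{x^\perp}\tau_0)}{(\sin\dist(x,\tau_0))^{k+1}},
\]
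where $Y'(E)=J_g(E)^{-k-1}Y(gE)$. On the $(j+1)$-subspaces of a $(k+1)$-subspace $Z$, the map $E\mapsto gE$ has the Jacobian $J_g(Z)^{j+1}J_g(E)^{-k-1}$. So $Y'$ has zero mean value inside $Z$ if and only if $Y$ has zero mean value inside $gZ$. Thus $Y\mapsto Y'$ is a bijection of $\cY$ onto the class in the statement.
\end{proof}

Theorem \ref{supp}, the equality \eqref{N0}, and Lemma \ref{small} give the following support theorem.

\begin{theorem}\label{ellsupp}
Let $K_0$ be compact and convex. If $j+k\le n-2$, then $\cN_0(K_0)=\{0\}$. If $j+k=n-1$, then $F\in\cN_0(K_0)$ is zero if and only if the mean value $\fm_F(\omega)$ of $|F|$ over the set $|\tau_0|=\omega$ satisfies
\[
\eli_{\omega\to\pi/2}\,(\cos\omega)^{-N}\fm_F(\omega)=0\quad\text{for every }N>0.
\]
No single $N$ suffices. If $j+k\ge n$, then $R_0$ annihilates nonzero smooth functions supported in any given nonempty open set.
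\end{theorem}

Orthogonal complementation turns $R_0^*$ into the transform $R_0$ for the pair $(j',k')$, and $|\tau_0^\perp|=\pi/2-|\tau_0|$. So these results have counterparts for $R_0^*$. In particular, let $j+k=n-1$, let $\Phi$ be locally integrable for $|\zeta_0|<\omega$, and suppose that $R_0^*\Phi=0$ for $|\tau_0|<\omega$. Then $\Phi=0$ for $|\zeta_0|<\omega$ if and only if $\eli_{t\to0}t^{-N}\fm_\Phi(t)=0$ for every $N>0$. Together with Theorem \ref{ellsupp}, this answers the question in \cite[Remark 3.8]{R}.

\section{The Hyperbolic Case}

\subsection{The Beltrami--Klein Model}
We identify $\hn$ with the ball $B(1)$. A geodesic $\ft$ is then the intersection of a plane $\tau$ with the ball, and convexity has its Euclidean meaning. The hyperbolic distance $\|\ft\|$ from $\ft$ to the origin satisfies $|\tau|=\tanh\|\ft\|$. Put
\[
\beta(\ft)=\cosh\|\ft\|=(1-|\tau|^2)^{-1/2}.
\]
Let $d\ft$ be the invariant measure. As in \cite{R}, $L^1_\delta$ denotes the space of functions integrable with respect to $\beta^{-\delta}d\ft$.

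\begin{proposition}\label{transH}
{\rm \cite[Lemma 4.6, Theorems 5.2 and 5.3]{R}} We have $d\ft=\beta^{n+1}d\tau$ and
\[
R_Hf=\beta^{-j-1}R_A(\beta^{k+1}f),\qquad R_H^*\vp=\beta^{k-n}R_A^*(\beta^{n-j}\vp),
\]
provided that the integrals converge absolutely. Here $\beta^{k+1}f$ is extended by zero to the planes missing $B(1)$.
\end{proposition}

\subsection{The Support Theorem}

\begin{theorem}\label{hypsupp}
Let $j+k\le n-1$, let $K\subset\hn$ be compact and convex, and suppose that
\begin{equation}\label{existH}
\int_{\dist(\ft,K)>a}\frac{|f(\ft)|\,d\ft}{(\cosh\|\ft\|)^{n-k}}<\infty\quad\text{for all }a>0.
\end{equation}
If $R_Hf=0$ on almost all $k$-geodesics missing $K$, then $f=0$ on almost all $j$-geodesics missing $K$. For $j+k\ge n$ this implication fails even for $f\in C_c^\infty$.
\end{theorem}

\begin{proof}
Let $f_1$ be the extension of $\beta^{k+1}f$ by zero. Then $|f_1|\,d\tau=|f|\,\beta^{k-n}d\ft$. Euclidean distances in $B(1)$ do not exceed hyperbolic ones, so \eqref{existH} gives $f_1\in\cL(K)$. The transform $R_Af_1$ vanishes on the planes missing the ball. By Proposition \ref{transH}, it also vanishes on almost all other planes missing $K$. Thus $f_1\in\cN(K)$. Since $\fm_{f_1}(t)=0$ for $t>1$, parts (i) and (ii) of Theorem \ref{supp} give $f_1=0$. For $j+k\ge n$, apply part (iii) to the set of planes which meet $B(1)$ and miss $K$.
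\end{proof}

The condition \eqref{existH} holds if $|f|\le c\,\beta^{-\lambda}$ for some $\lambda>k-1$. Hence Theorem \ref{hypsupp} contains \cite[Theorem 5.16]{R}. It also proves Conjecture 5.18 of \cite{R}, without the smoothness and rapid decay assumed there. Since $f_1$ has compact support, in the last step one could also smooth $f_1$ and use the support theorem of \cite{GK06}.

\subsection{The Dual Transform}

\begin{theorem}\label{hypdual}
Let $U\subset\hn$ be open and convex; $U=\hn$ is allowed. Let $\vp$ be locally integrable on the $k$-geodesics meeting $U$. Then $R_H^*\vp=0$ on almost all $j$-geodesics meeting $U$ if and only if $\vp$ lies in the $L^1_{\rm loc}$-closure of $\beta^{j-n}\bigoplus_s\cN_s^*$. Moreover, on the whole of $\hn$ the following holds.

{\rm (i)} If $j+k\ge n$, then $R_H^*$ is injective on $L^1_{\rm loc}$.

{\rm (ii)} If $j+k=n-1$, then $R_H^*$ is injective on $\bigcap_{\delta\in\R}L^1_\delta$, but on none of the spaces $L^1_\delta$.

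{\rm (iii)} If $j+k\le n-2$, then $R_H^*$ is not injective on $C_c^\infty$.
\end{theorem}

\begin{proof}
By Proposition \ref{transH}, the null space in question is $\beta^{j-n}\cN^*(U)$. The first assertion, (i), and (iii) now follow from Theorems \ref{dual} and \ref{suppdual}.

Let $j+k=n-1$. If $\vp$ lies in every $L^1_\delta$, then $\vp_1=\beta^{n-j}\vp$ satisfies
\[
\int_{1/2}^1\fm_{\vp_1}(t)\,(1-t)^{-N-1}\,dt<\infty\quad\text{for all }N>0.
\]
This implies condition (b) of Theorem \ref{suppdual}, so $R_H^*\vp=0$ forces $\vp=0$. On the other hand, take $q(t)=(1-t)^{m-1}$ in Example \ref{ex}. We find that $R_H^*$ annihilates
\begin{equation}\label{counter}
\vp(\fz)=\Delta(\eta)^m\,(\cosh\|\fz\|)^{j-n+2-2m},
\end{equation}
where $\eta$ is the direction of the chord $\fz$. The radial density of $d\fz$ is $O(e^{(n-1)\|\fz\|})$. Hence this function belongs to $L^1_\delta$ whenever $2m>j+1-\delta$.
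\end{proof}

\begin{remark}\label{corr}
Theorems 2.25(ii) and 5.15 of \cite{R} assert, for $j+k\ge n-1$, that the dual chord transform is injective on $L^1$ and that $R_H^*$ is injective on $L^1_{j+1}$. The function $\Delta$ and the function \eqref{counter} with $m=1$ show that the case $j+k=n-1$ must be excluded. The argument in \cite{R} extends $\vp$ by zero, but the dual transform of the extension need not vanish on the planes missing the ball. For $j+k\ge n$, both assertions follow from Theorem \ref{suppdual}(i).
\end{remark}

\section{Conclusion and Open Problems}

In the Euclidean and elliptic exterior problems, all non-uniqueness is generated by the kernel of a single Funk--Radon transform, placed at the points of the obstacle. For $j+k=n-1$ it can be detected at infinity, and this is why it does not affect $R_H$.

We have not treated non-convex obstacles, stability estimates, or singular value decompositions. An analogue of \eqref{mult} for the exterior problem with $j+k\ge n$ would also be of interest. Finally, the inequalities \eqref{mult} resemble the branching rules for $O(n,1)$. They suggest a connection between the kernel of $R_H^*$ and the discrete series of the space of $k$-geodesics, which we have not established.

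\section{Appendix. Harmonics on Stiefel and Grassmann Manifolds}

Let $2\ell\le n$. Denote by $\cH$ the space of polynomials of an $n\times\ell$ matrix $w$ which are annihilated by all operators $\sum_i\partial^2/\partial w_{ia}\partial w_{ib}$. Let $\cW_\nu$ be the irreducible rational representation of the general linear group with the highest weight $\nu$. We use the following classical facts; see \cite{KV} and \cite[Chapters 5, 8, 9, 12]{GW}.

\begin{itemize}
\item[(A)] Every polynomial of $w$ is a sum of products of elements of $\cH$ and polynomials of $w^Tw$. As an $O(n)\times GL(\ell)$-module, $\cH=\bigoplus_\lambda\cV_\lambda\otimes\cW_\lambda$, where $\lambda$ has at most $\ell$ parts. For a suitable highest weight vector $v_\lambda\in\cV_\lambda$, the space $v_\lambda\otimes\cW_\lambda$ consists of polynomials of $\Omega^Tw$, with $\Omega$ as in Example \ref{ex}.
\item[(B)] The product $\cW_\lambda\otimes(\mathrm{Sym}^s\mathbb C^\ell)^*$ is the multiplicity-free sum of the $\cW_\nu$, $\nu\in\mathbb Z^\ell$, such that
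\begin{equation}\label{inter}
\lambda_1\ge\nu_1\ge\dots\ge\lambda_\ell\ge\nu_\ell,\qquad\textstyle\sum_i\nu_i=|\lambda|-s.
\end{equation}
\item[(C)] The restriction of $\cW_\lambda$ to $GL(\ell-1)\times GL(1)$ is the multiplicity-free sum of the $\cW_{\nu'}$ with $\lambda_1\ge\nu'_1\ge\dots\ge\nu'_{\ell-1}\ge\lambda_\ell$. The factor $GL(1)$ acts on $\cW_{\nu'}$ with degree $|\lambda|-|\nu'|$.
\item[(D)] The vectors of $\cW_\nu$ fixed by the orthogonal group form a line if all $\nu_i$ are even, and the zero space otherwise.
\end{itemize}

Restriction identifies $\cH$ with the space of $O(n)$-finite functions on the Stiefel manifold $\St(n,\ell)=\{w:w^Tw=I\}$; cf.\ \cite{Ge}. We recall the reason. These functions are the restrictions of polynomials, so the map is onto by (A). If it had a kernel, then by (A) some nonzero polynomial $h(\Omega^Tw)$ would vanish on $\St(n,\ell)$, and hence for all complex $w$ with $w^Tw=I$. But for any invertible $\ell\times\ell$ matrix $z$, the matrix $w=(\overline\Omega z+\Omega(z^T)^{-1})/2$ satisfies $w^Tw=I$ and $\Omega^Tw=z$. This forces $h=0$.

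\begin{lemma}\label{count}
Let $2\ell\le n$. The spaces $\cP_s^{n-\ell}$ and $\cP_s^{\ell-1}$ contain only the modules $\cV_\lambda$ for which $\lambda$ has at most $\ell$ parts. The multiplicity of $\cV_\lambda$ in $\cP_s^{n-\ell}$ is the number of $\nu\in(2\mathbb Z)^\ell$ satisfying \eqref{inter}. Its multiplicity in $\cP_s^{\ell-1}$ is the number of such $\nu$ with $\nu_\ell\le0$.
\end{lemma}

\begin{proof}
To $\vp\in\cP_s^{n-\ell}$ assign the function $\vp(w^\perp,wt)$ of $(w,t)\in\St(n,\ell)\times\R^\ell$. It is a homogeneous polynomial of degree $s$ in $t$, invariant under $(w,t)\mapsto(wg,g^{-1}t)$, $g\in O(\ell)$. All smooth functions with these properties arise in this way. Thus the $O(n)$-finite part of $\cP_s^{n-\ell}$ is $(\cH\otimes(\mathrm{Sym}^s\mathbb C^\ell)^*)^{O(\ell)}$. The first count follows from (A), (B), and (D).

Now write $w=(w',u)$, where $u$ is the last column. Let $\cH_m'$ consist of the elements of $\cH$ which have degree $m$ in $u$ and are invariant under $w'\mapsto w'g$, $g\in O(\ell-1)$. Regard $h\in\cP_s^{\ell-1}$ as a function on the set
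\[
\{(w',u):\ w'^Tw'=I,\quad w'^Tu=0\},
\]
with $w'$ a frame of $\xi$. If $h$ is $O(n)$-finite, then so are the coefficients of the polynomial $x\mapsto h(\xi+x)$. Hence $h$ is the restriction of a polynomial of $(w',u)$, homogeneous of degree $s$ in $u$. Using (A) and averaging over $O(\ell-1)$, we get
\[
h=\sum_{0\le i\le s/2}|u|^{2i}h_i,\qquad h_i\in\cH'_{s-2i}.
\]
Conversely, each such sum defines an element of $\cP_s^{\ell-1}$. The $h_i$ are unique, because for $|u|=1$ we are on $\St(n,\ell)$. So the $O(n)$-finite part of $\cP_s^{\ell-1}$ is isomorphic to $\bigoplus_{i\ge0}\cH'_{s-2i}$.

By (C) and (D), the multiplicity of $\cV_\lambda$ in this sum is the number of pairs $(\nu',i)$ such that $\nu'$ is as in (C) and has even parts, $i\ge0$, and $|\lambda|-|\nu'|=s-2i$. It remains to put $\nu=(\nu',-2i)$.
\end{proof}

The last lemma rests on the same idea as the range-characterizing differential operators of \cite{GK03,Ka}; cf.\ also \cite{F}. We include a short proof.

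\begin{lemma}\label{small}
If $\rk(a)>\rk(b)$, then every nonempty open subset of $G_{n,a}$ contains the support of a nonzero smooth function annihilated by $\cF_{a,b}$.
\end{lemma}

\begin{proof}
Let $r=\rk(b)$ and $\rho_i=n/2-i$, $1\le i\le n/2$. By the Harish-Chandra isomorphism, the center of the enveloping algebra of $\mathfrak{so}(n)$ contains an element $D$ which acts on $\cV_\nu$ by the scalar
\[
\prod_i\big((\nu_i+\rho_i)^2-\rho_{r+1}^2\big).
\]
This scalar is zero if $\nu_{r+1}=0$. It is nonzero if $\nu$ consists of $r+1$ parts equal to $2$. By Proposition \ref{compact}(i), $D$ acts as zero on $C^\infty(G_{n,b})$ and as a nonzero $SO(n)$-invariant differential operator on $G_{n,a}$. Hence $Dh\ne0$ for some smooth $h$ with compact support in the given open set, while $\cF_{a,b}Dh=D\cF_{a,b}h=0$.
\end{proof}

\end{document}
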